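# Polynomial orbit growth for analytic integrable systems, and zero entropy for tame ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu and Zhang proved that an analytic Liouville integrable flow has zero topological entropy on a compact regular energy level. We prove that, with $n$ degrees of freedom, the number of distinguishable orbits of length $T$ on such a level is $O(T^{2n^2-2})$. A polynomial bound holds on every compact invariant set, also for meromorphic integrals and for non-Hamiltonian integrable systems. For analytic integrals with complete flows, the largest possible exponent on a compact invariant set is $2n^2+O(n)$. Finally, the entropy is zero whenever the integrals are definable in an o-minimal expansion of $\mathbb R_{\rm an}$, even if they are flat.

## 1. Introduction

Let $K$ be a compact invariant set of a flow $\varphi^t$. Two points are *$(T,\varepsilon)$-separated* if their orbits are more than $\varepsilon$ apart at some time in $[0,T]$. Let $S_K(T,\varepsilon)$ be the largest size of a pairwise separated subset of $K$. Zero topological entropy means $S_K(T,\varepsilon)=e^{o(T)}$ for every $\varepsilon$. Marco's *polynomial entropy* [M] is the finer invariant
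$$h_{\rm pol}(K)=\lim_{\varepsilon\to0}\limsup_{T\to\infty}\frac{\log S_K(T,\varepsilon)}{\log T}.$$

### Previous results

Paternain proved zero entropy for analytic integrable systems with two degrees of freedom [P1] and for systems with nondegenerate integrals [P2]. Bolsinov and Taimanov showed that smooth integrals do not suffice [BT]. Two recent papers settle the analytic case.

* Liu, Liu and Zhang [LLZ] prove $h_{\rm top}(\Sigma)=0$ when $\Sigma$ is a compact component of a regular energy level and there are $n$ commuting, generically independent analytic integrals on a connected neighbourhood of $\Sigma$.
* Chen and Jiang [CJ] treat analytically integrable geodesic flows. They show that almost every pair of points is joined by $O(T^n)$ geodesics of length at most $T$, uniformly in the pair. They deduce zero entropy from Mañé's formula.

For separated orbits, both results give $e^{o(T)}$. Polynomial bounds were known under nondegeneracy assumptions, notably for Morse Hamiltonians on surfaces [M] and for a class of Bott systems with two degrees of freedom [LM]. Taimanov [T] introduced o-minimal integrals and derived topological restrictions from them.

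### New results

Throughout, $T\ge1$ and $0<\varepsilon\le1$, and constants $C$ are independent of both. We embed the phase space as a closed analytic submanifold of $\mathbb R^N$ and use the Euclidean distance. *Meromorphic* means locally a quotient of real-analytic functions.

**Theorem A.** *Let $H$ be an analytic function on a connected analytic symplectic manifold of dimension $2n$. Let $F_1=H,F_2,\dots,F_n$ be Poisson commuting meromorphic functions with $dF_1\wedge\dots\wedge dF_n\not\equiv0$. Let $K$ be any compact invariant set of the flow of $H$.*

1. *$h_{\rm pol}(K)<\infty$.*
2. *If the $F_i$ are analytic and their Hamiltonian vector fields are complete, then*
$$S_K(T,\varepsilon)\le C\varepsilon^{-2n}\,T^{2n^2+2n}.$$
3. *If, in addition, $K$ lies in one energy level and contains no equilibrium, then*
$$S_K(T,\varepsilon)\le C\varepsilon^{1-2n}\,T^{2n^2-2}.$$
*In particular, under exactly the hypotheses of [LLZ], $h_{\rm pol}(\Sigma)\le 2n^2-2$.*
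4. *The leading term $2n^2$ is optimal. There are examples as in (2) with $h_{\rm pol}\ge2(n-2)(n-4)$ for every $n\ge5$, and as in (3) with $h_{\rm pol}\ge2(n-3)(n-5)$ for every $n\ge6$.*

The examples in (4) have noncompact energy levels. We do not determine the best exponent when the whole level is compact.

The main upper bounds need no symplectic structure. Let $\mathbb R_{\rm an}$ be the o-minimal structure of globally subanalytic sets, and let $\mathcal R$ be any o-minimal expansion of it. The following is a tame version of Bogoyavlenskij's integrability [B].

**Definition.** A $C^2$ vector field $X$ on an analytic $d$-manifold $P$ is *$\mathcal R$-integrable of rank $p$* if the following hold.

* Its local flow $(x,t)\mapsto\varphi^tx$ is definable near each point of its domain. This is automatic if $X$ is analytic.
* On a dense open invariant set $P_0$ there are a $C^2$ submersion $F:P_0\to\mathbb R^{d-p}$ and commuting, pointwise independent $C^2$ vector fields $X_1=X,X_2,\dots,X_p$ tangent to the fibres of $F$.
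* Every point of $P$ has a neighbourhood $O$ such that $P_0\cap O$, and the restrictions of $F$ and the $X_j$ to it, are definable.

The system is *complete* if all $X_j$ are complete on $P_0$.

**Theorem B.** *Let $X$ be $\mathcal R$-integrable of rank $p$, and let $K$ be a compact invariant set.*

1. *$h_{\rm top}(K)=0$. Moreover, the closures of forward orbits in $K$ have uniformly bounded polynomial entropy.*
2. *If $\mathcal R=\mathbb R_{\rm an}$, then $S_K(T,\varepsilon)\le C(T^{r+1}/\varepsilon)^d$ for some integer $r$. If the system is also complete, one can take $r=p$.*

For $\mathcal R=\mathbb R_{\rm an,exp}$, part (1) allows integrals built from $\log|x|$, $|x|^\lambda$ and $e^{-1/x^2}$. The nonanalytic integral of [BT] is a flat factor times the sine of a logarithm. Flatness obstructs the normal expansions used in [LLZ]. Theorem B shows that flatness alone cannot produce entropy: the oscillating factor is essential.

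Our last result extends the count of [CJ] to all endpoint conditions, and to orbits in the singular set.

**Theorem C.** *Let $X$ be complete and $\mathbb R_{\rm an}$-integrable of rank $p$, and let $K$ be compact and invariant. Let $Z$ range over a globally subanalytic family of closed subsets of $K\times\mathbb R\times\mathbb R^N$. Then*
$$\{(x,t):0\le t\le T,\ (x,t,\varphi^tx)\in Z\}$$
*has at most $CT^p$ connected components, uniformly in $Z$.*

For example, in the setting of [LLZ], the closed orbits of period at most $T$ form $O(T^n)$ connected families. Flat tori show that this is sharp.

### Method and credit

Integrating the coframe dual to the $X_j$ along subanalytic paths, and labelling orbit segments by integer vectors of size $O(T)$, is the method of [CJ]. Section 3 gives a version that needs no invariant tori. We combine it with a bound on the atoms of definable arrangements in order to count entire itineraries. Uniformity of the constants then carries the count into the singular set.

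For general $\mathcal R$, the integration theorem used there is unavailable. We instead work on one fibre at a time, using Khovanskii's method [K] and a standard device for counting sign conditions [BPR, Ch. 13].

## 2. Tools

**(F1) Basic o-minimality** [D]. We use dimension theory and $C^1$ cell decomposition, including in families. Members of a definable family have boundedly many connected components. A countable definable set is finite. If $g:M\to\mathbb R^q$ is continuous and definable, then $M$ has a finite definable partition into sets $M'$ that admit definable homeomorphisms $h:g(M')\times(-1,1)^k\to M'$ with $g(h(c,u))=c$.

**(F2) Integration** ([CLR]; [CM, Theorem 1.3]). If $f(x,\tau)$ is globally subanalytic and integrable in $\tau$ for every $x$, then $\int f(x,\tau)\,d\tau$ is a polynomial in globally subanalytic functions and logarithms of such functions. It is therefore definable in $\mathbb R_{\rm an,exp}$, which is o-minimal [DMM].

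**(F3) Atoms** [ADHMS, Theorem 1.1]. In an o-minimal structure, let $\{Y_a\}$ and $\{\Gamma_b\}$ be definable families of subsets of $\mathbb R^N$ with $\dim\Gamma_b\le k$. There is a constant $C$ such that the points of any $\Gamma_b$ realize at most $CL^k$ membership patterns with respect to any $L\ge1$ of the sets $Y_a$. The cited theorem is the case $\Gamma_b=\mathbb R^k$. The general case follows by parametrizing the cells of $\Gamma_b$.

A finite union of definable families is again a definable family.

## 3. Coding regular orbits

In Sections 3–5, $X$ is $\mathcal R$-integrable of rank $p$ and $K$ is compact and invariant. By monotonicity we may take $T$ to be an integer.

Cover $K$ by finitely many small balls of $P$. Their union $U$ is relatively compact, and we may assume that the flow is defined near $\overline U\times[0,1]$. Put $V=U\cap P_0$. The flow on $\overline U\times[0,1]$ is definable, and so are $F$ and the $X_j$ on $V$.

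Write $\Phi_c=F^{-1}(c)$, and let $\Psi^u$, $u\in\mathbb R^p$, be the local action generated by the $X_j$. Let $\mathbf X$ be the $N\times p$ matrix with columns $X_j$, and put
$$\alpha=(\mathbf X^{\mathsf T}\mathbf X)^{-1}\mathbf X^{\mathsf T}.$$
This $\mathbb R^p$-valued one-form is definable on $V$ and satisfies $\alpha(X_j)=\mathbf e_j$. On each fibre it has local primitives, namely the local inverses of $u\mapsto\Psi^ux$ plus constants. Call these *flat charts*.

The flow preserves the $X_j$. Hence, if $a$ and $b$ are flat charts at $x$ and $\varphi^tx$, then
$$b(\varphi^{t'}x')-a(x')-t'\mathbf e_1\quad\text{is constant for $(x',t')$ near $(x,t)$ in }\Phi_c\times\mathbb R. \tag{1}$$

**Lemma 1.** *There is a finite directed multigraph, with vertices $i$ and edges $e\in\mathcal E$ running from $e^-$ to $e^+$, together with $\mathcal R$-definable partitions*
$$V=\bigsqcup_iC_i,\qquad \{(x,s)\in V\times[0,1]:\varphi^sx\in V\}=\bigsqcup_eE_e$$
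*and maps $A:V\to\mathbb R^p$ and $\omega_e:\mathbb R^{d-p}\to\mathbb R^p$, with the following properties.*

(a) *On $C_i\cap\Phi_c$, the map $A$ is locally the restriction of a flat chart.*

(b) *If $(x,s)\in E_e$, then $x\in C_{e^-}$, $\varphi^sx\in C_{e^+}$, and $A(\varphi^sx)=A(x)+s\mathbf e_1+\omega_e(F(x))$.*

(c) *If $\mathcal R=\mathbb R_{\rm an}$, then $A$ and the $\omega_e$ are definable in $\mathbb R_{\rm an,exp}$.*

(d) *If the system is complete, there are points $\sigma_i(c)\in P_0$, for $c\in F(C_i)$, such that $x=\Psi^{A(x)}\sigma_i(c)$ for all $x\in C_i\cap\Phi_c$.*

*Proof.* Apply (F1) to $F|_V$. This gives sets $C_i$ and homeomorphisms $h_i$. Put $\sigma_i(c)=h_i(c,0)$. For $x=h_i(c,u)$, define
$$\gamma_x(\tau)=h_i(c,\tau u)\quad(0\le\tau\le1),\qquad A(x)=\int_{\gamma_x}\alpha.$$
The coordinates of $\gamma_x$ are continuous, piecewise monotone and piecewise $C^1$, and $\alpha$ is bounded on the compact image of $\gamma_x$. So the integral converges absolutely.

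For $x'$ near $x$ in $C_i\cap\Phi_c$, the paths $\gamma_{x'}$ and $\gamma_x$ have the same initial point and are uniformly close. They are therefore covered by the same chain of flat charts, which proves (a). In the complete case, continuation along this chain gives (d).

Partition the pairs $(x,s)$ according to the sets $C_i,C_j$ that contain $x$ and $\varphi^sx$. Refine this partition by applying (F1) to $(x,s)\mapsto F(x)$. The resulting pieces $E_e$ have connected fibres over each $c$. By (a) and (1), the quantity $A(\varphi^sx)-A(x)-s\mathbf e_1$ is locally constant, hence constant, on such a fibre. Call its value $\omega_e(c)$, and put $\omega_e(c)=0$ if the fibre is empty. This proves (b). Part (c) follows from (F2). ∎

Call $(x,t)$ *admissible* if $t\ge0$ and the points $x,\varphi^1x,\dots,\varphi^{\lfloor t\rfloor}x,\varphi^tx$ lie in $V$. Cutting $[0,t]$ at the integers then gives a path in the graph. Its *label* $m(x,t)\in\mathbb N^{\mathcal E}$ counts how often each edge is used. Writing $\omega_c(m)=\sum_em_e\omega_e(c)$, we have
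$$A(\varphi^tx)=A(x)+t\mathbf e_1+\omega_{F(x)}(m(x,t)),\qquad |m(x,t)|_1=\lceil t\rceil. \tag{2}$$
There are $O(T^{|\mathcal E|})$ labels with $t\le T$. In the complete case, $O(T^p)$ of them suffice.

**Lemma 2.** *Suppose that $\mathcal R=\mathbb R_{\rm an}$ and the system is complete. There is an $\mathbb R_{\rm an,exp}$-definable family of subsets of $V\times\mathbb R\times V$ that contains, for each $T$, a subfamily $\mathcal W_T$ of at most $CT^p$ sets such that:*

* *if $(x,t,y)\in W\in\mathcal W_T$, then $y=\varphi^tx$;*
* *if $(x,t)$ is admissible and $t\le T$, then $(x,t,\varphi^tx)$ lies in some $W\in\mathcal W_T$.*

*Proof.* Let $c\in F(C_i)$. Keep only the edges $e$ for which $E_e$ has a point over $c$, and let $\mathcal G$ be the connected component of $i$ in the resulting graph, ignoring orientation. By (b) and (d), each edge of $\mathcal G$ satisfies
$$\sigma_{e^-}(c)=\Psi^{\omega_e(c)}\sigma_{e^+}(c). \tag{3}$$

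Let $\Lambda\subset\mathbb Z^{\mathcal E}$ be the group of cycles of $\mathcal G$. Every cycle is represented by a closed walk at $i$, in which edges may be traversed backwards. By (3), $\omega_c(\Lambda)$ lies in the stabilizer of $\sigma_i(c)$. This stabilizer is discrete because the $X_j$ are independent. So the rank of $\omega_c(\Lambda)$ equals the dimension of its real span. It follows that
$$R=\ker(\omega_c:\Lambda\otimes\mathbb R\to\mathbb R^p)$$
is spanned by integer vectors, and that $\Lambda/(\Lambda\cap R)$ is free of rank at most $p$.

The subspace $R$, encoded by its orthogonal projector, depends definably on $(c,i)$. It takes countably many values, hence finitely many. Thus $V$ splits into finitely many definable sets $V'$ on each of which $i$, $\mathcal G$ and $R$ are constant. The required family consists of the sets
$$W_{V',j,m}=\{(x,t,y)\in V'\times\mathbb R\times C_j:\ F(y)=F(x),\ A(y)=A(x)+t\mathbf e_1+\omega_{F(x)}(m)\},$$
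with $m\in\mathbb R^{\mathcal E}$. Such a set depends on $m$ only modulo $R$.

Fix $V'$ and $j$, and consider the labels of paths from $i$ to $j$ in $\mathcal G$ of length at most $T$. They lie in one coset of $\Lambda$ and have norm at most $T$. So they form $O(T^p)$ classes modulo $R$. Put the corresponding sets into $\mathcal W_T$.

The second assertion follows from (2). For the first, (3) gives $\sigma_i(c)=\Psi^{\omega_c(m)}\sigma_j(c)$ for every such label $m$ and every $c\in F(V')$. Therefore
$$y=\Psi^{A(y)}\sigma_j(c)=\Psi^{A(x)+t\mathbf e_1}\sigma_i(c)=\varphi^tx.\qquad∎$$

We record one more fact. The maps $\varphi^s$, $0\le s\le1$, are uniformly Lipschitz on $\overline U$. So there is $\kappa>0$ with the following property.

$(*)$ *If $(x,T)$ and $(y,T)$ are admissible and $x,y$ are $(T,\varepsilon)$-separated, then $|\varphi^kx-\varphi^ky|>\kappa\varepsilon$ for some integer $k\in[0,T]$.*

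## 4. The polynomial bounds

In this section $\mathcal R=\mathbb R_{\rm an}$, and "definable" refers to $\mathbb R_{\rm an,exp}$. Put $r=p$ in the complete case and $r=|\mathcal E|$ otherwise.

**Proposition 3.** *Let $\{\Gamma_b\}$ be a definable family of subsets of $P$ of dimension at most $\ell$. A $(T,\varepsilon)$-separated set of points $x\in\Gamma_b$ with $(x,T)$ admissible has at most $C(T^{r+1}/\varepsilon)^\ell$ elements, uniformly in $b$.*

*Proof.* Choose $O(1/\varepsilon)$ coordinate half-spaces that cut $U$ into pieces of diameter at most $\kappa\varepsilon$. The *itinerary* of $x$ records which of them contain $\varphi^kx$, for $k=0,\dots,T$. By $(*)$, separated points have different itineraries. By (F3), it suffices to find $O(T^{r+1}/\varepsilon)$ sets, from one fixed definable family, such that membership of $x$ in these sets determines its itinerary.

*Complete case.* Use the sets
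$$\{x:\exists y\in Y,\ (x,k,y)\in W\},$$
where $0\le k\le T$, $W\in\mathcal W_T$, and $Y$ is one of the half-spaces. By Lemma 2, $\varphi^kx\in Y$ if and only if $x$ lies in one of the sets with these $k$ and $Y$.

*General case.* By Lemma 1(a), the fibres of $(F,A)$ on each $C_i$ are discrete. They are therefore finite, of bounded size. Split $C_i$ according to the lexicographic position of a point in its fibre. This gives a finite definable partition $V=\bigsqcup D_j$ such that $(F,A)$ is injective on each $D_j$.

Let $G_{j,m}(x)$ be the point $y\in D_j$, if there is one, with
$$F(y)=F(x),\qquad A(y)=A(x)+|m|_1\mathbf e_1+\omega_{F(x)}(m).$$
These partial maps form a definable family. Use the sets $D_j$ and $G_{j,m}^{-1}(Y)$, where $m\in\mathbb N^{\mathcal E}$, $|m|_1\le T$, and $Y$ is of one of three kinds:

* one of the half-spaces;
* a set $\{y:(y,1)\in E_e\}$;
* a set $\{y\in V:\varphi^1y\in D_{j'}\}$.

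Define $j_k$ by $\varphi^kx\in D_{j_k}$, and put $m_k=m(x,k)$. The membership pattern of $x$ determines $j_0$, and $m_0=0$. Suppose that it determines $(j_k,m_k)$. By (2), $\varphi^kx=G_{j_k,m_k}(x)$. So the pattern tells us which sets $Y$ contain $\varphi^kx$. This gives the $k$-th entry of the itinerary. For $k<T$ it also gives $j_{k+1}$ and the next edge, hence $m_{k+1}$. Induction finishes the proof. ∎

**Proof of Theorem B(2).** Take a finite $(T,\varepsilon)$-separated subset of $K$. Being separated, and staying in $U$ up to time $T$, are open conditions. Since $P_0$ is dense, we can move the points into $P_0$ while preserving both. Apply Proposition 3 with $\Gamma=U$. ∎

**Proof of Theorem A(1)–(3).** Let $P_0$ be the set where all $F_i$ are analytic and their differentials are independent. It is open, dense and subanalytic. It is invariant because $F_i\circ\varphi^t=F_i$ as meromorphic germs. Quotients of analytic functions, restricted to small balls, are globally subanalytic. So $F=(F_1,\dots,F_n)$ and the Hamiltonian fields of the $F_i$ make the system $\mathbb R_{\rm an}$-integrable of rank $n$. In case (2) it is complete, since the flows preserve $F$ and hence $P_0$. Parts (1) and (2) now follow from Theorem B(2).

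For (3), cover $K$ by finitely many analytic flow boxes with coordinates $(\tau,H,w)$, $w\in\mathbb R^{2n-2}$, in which $X=\partial_\tau$. Choose them so that the coordinates extend analytically past the compact closures. The slices on which $\tau$ and $H$ are both constant form a definable family of dimension $2n-2$. The set $P\setminus P_0$ is null, so $P_0$ is dense in almost every slice.

Divide a $(T,\varepsilon)$-separated subset of $K$ into $O(1/\varepsilon)$ groups, such that each group lies in one box and its $\tau$-coordinates lie in an interval of length $\varepsilon/(4\max_K|X|)$. Move the points of a group along the flow to a common value of $\tau$. Each orbit moves by at most $\varepsilon/4$ at all times. The new points are therefore $(T,\varepsilon/2)$-separated, and they lie in one slice.

Perturb them into $P_0$ within a single nearby slice. Proposition 3 bounds their number by $C(T^{n+1}/\varepsilon)^{2n-2}$. Summing over the groups gives (3).

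In the setting of [LLZ], $\Sigma$ has a neighbourhood diffeomorphic to $\Sigma\times(\text{interval})$ in which $H$ is the second coordinate. There the Hamiltonian fields of the $F_i$ are tangent to compact levels, so they are complete. Thus (3) applies. ∎

**Proof of Theorem C.** Let $Y$ be the set in the statement. It is compact and subanalytic, so it has finitely many components. Choose disjoint open neighbourhoods $O_1,\dots,O_s$ of these components in $P\times\mathbb R$. For small $\delta>0$ the sets
$$Y^\delta=\{(x,t)\in P\times[0,T]:\operatorname{dist}((x,t,\varphi^tx),Z)\le\delta\}$$
are compact, and they decrease to $Y$ as $\delta\to0$. Fix $\delta$ with $Y^\delta\subset\bigcup O_a$. By density of $P_0$, each $O_a$ contains an admissible pair belonging to $Y^\delta$.

For $W\in\mathcal W_T$, let $W^\delta$ be the set of points $(x,t,y)\in W$ that satisfy $0\le t\le T$ and lie within distance $\delta$ of $Z$. As $W,Z,T,\delta$ vary, these sets stay in one definable family. So the sets $W^\delta$, $W\in\mathcal W_T$, have $O(T^p)$ components in total.

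By Lemma 2, each such component projects into $Y^\delta$, hence into a single $O_a$. By the same lemma, every $O_a$ receives at least one component. Thus $s=O(T^p)$. ∎

## 5. Arbitrary o-minimal structures

Now "definable" refers to $\mathcal R$. The map $A$ need not be definable, but its derivative along fibres is. The following form of Khovanskii's finiteness theorem is enough.

**Lemma 4.** *Let $M_b\subset\mathbb R^\ell$ and $\beta_b:M_b\to\operatorname{Hom}(\mathbb R^\ell,\mathbb R^s)$ be definable families. Call a map $g:M_b\to\mathbb R^s$ a primitive if its restriction to every $C^1$ submanifold $M'\subset M_b$ is $C^1$ with differential $\beta_b|_{TM'}$. There is a constant $C$ such that every level set of every primitive, for every $b$, has at most $C$ components.*

*Proof.* We induct on $k=\max_b\dim M_b$. The case $k=0$ is (F1). Restrictions of primitives are primitives, and the number of components is subadditive under finite unions.

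Take a $C^1$ cell decomposition in families and identify each $k$-cell with $\mathbb R^k$. Decompose again according to which minors of $\beta_b$ vanish. Cells of lower dimension are handled by induction. We may thus assume that $M_b=\mathbb R^k$ and that the first $\rho$ rows of $\beta_b$ form a basis of its row space at every point.

A level set of $g$ is then a union of components of a level set of $(g_1,\dots,g_\rho)$. If $\rho=k$, the function $g_k$ is strictly monotone on each component of a level curve of $(g_1,\dots,g_{k-1})$, so it is enough to count those components. In either case we are reduced to a submersion $g=(g_1,\dots,g_\rho)$ with $\rho<k$.

For $z\in\mathbb R^k$, let $M_{b,z}$ be the set of $x$ such that $x-z$ lies in the span of the first $\rho$ rows of $\beta_b(x)$. The set of all such pairs $(x,z)$ has dimension $k+\rho<2k$. So $\dim M_{b,z}<k$ for some $z$.

Every component of a level set of $g$ is a closed submanifold of $\mathbb R^k$. It contains a point nearest to $z$, and that point lies in $M_{b,z}$. Hence the level set has no more components than its intersection with $M_{b,z}$. The sets $M_{b,z}$ of dimension less than $k$ form a definable family, to which the induction hypothesis applies. ∎

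Fix a compact neighbourhood $K'\subset U$ of $K$.

**Proposition 5.** *A $(T,\varepsilon)$-separated set of points of $\Phi_c$ whose orbits stay in $K'$ up to time $T$ has at most $C(T^{|\mathcal E|+1}/\varepsilon)^p$ elements, uniformly in $c$.*

*Proof.* Fix $0<\kappa'\le\kappa/2$ smaller than the distance from $K'$ to $P\setminus U$. For each $k=0,\dots,T$, choose a translate of the cubical grid in $\mathbb R^N$ with cubes of diameter $\kappa'\varepsilon$. A *wall* is a pair $(k,\Pi)$, where $\Pi$ is a hyperplane of the $k$-th grid that meets $U$. It is *active* at $x$ if $\varphi^kx\in\Pi$. There are $O(T/\varepsilon)$ walls.

Any $p+1$ of the coordinate functions $x\mapsto(\varphi^kx)_l$ define a $C^1$ map from an open subset of the $p$-manifold $\Phi_c$ to $\mathbb R^{p+1}$. Its image is null. So we can choose the translates such that no point of $\Phi_c$ has more than $p$ active walls.

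For each point $z$ of the separated set, choose a closed cube $Q_k(z)$ of the $k$-th grid containing $\varphi^kz$. Put
$$N_z=\{x\in\Phi_c:\varphi^kx\in Q_k(z)\text{ for }0\le k\le T\}.$$
These sets are nonempty and closed in $\Phi_c$, and $(x,T)$ is admissible for each $x\in N_z$. By $(*)$ they are pairwise disjoint.

Choose $x_z\in N_z$ with as many active walls as possible, say $(k_1,\Pi_1),\dots,(k_j,\Pi_j)$, where $0\le j\le p$. The *record* of $z$ consists of these walls, the labels $m_a=m(x_z,k_a)$, and the indices of the sets $C_{i_0}\ni x_z$ and $C_{i_a}\ni\varphi^{k_a}x_z$. There are $O((T^{|\mathcal E|+1}/\varepsilon)^p)$ possible records. We show that boundedly many points $z$ share a record.

Given a record, let $\mathcal L$ be the set of $(x,y_1,\dots,y_j)\in\Phi_c^{j+1}$ such that
$$x\in C_{i_0},\qquad y_a\in C_{i_a}\cap\Pi_a,\qquad A(y_a)-A(x)=k_a\mathbf e_1+\omega_c(m_a)\quad(1\le a\le j).$$
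The first two conditions define a member of a fixed definable family. By Lemma 1(a), the map $(A(y_a)-A(x))_a$ is a primitive on it of the definable form $(\alpha_{y_a}-\alpha_x)_a$. So $\mathcal L$ has boundedly many components, by Lemma 4.

For each $z$ with this record, put
$$\mathcal L_z=\{(x,y)\in\mathcal L:\ x\in N_z,\ y_a=\varphi^{k_a}x\text{ for all }a\}.$$
These sets are disjoint and closed in $\mathcal L$. They are nonempty by (2). It remains to show that they are open in $\mathcal L$.

Let $(x,y)\in\mathcal L_z$, and let $(x',y')\in\mathcal L$ be close to it. By Lemma 1(a) and (1), the points $y'_a$ and $\varphi^{k_a}x'$ have the same coordinates in a flat chart at $y_a$. So they are equal, and all the recorded walls are active at $x'$.

By maximality, no other wall is active at $x$. Thus every inequality defining $N_z$ is either strict at $x$, or an equality at both $x$ and $x'$. Hence $x'\in N_z$, as required. ∎

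**Proof of Theorem B(1).** Let $K_x$ be the closure of the forward orbit of $x\in K$. A finite $(T,\varepsilon)$-separated subset of $K_x$ can be perturbed to one of the form $\{\varphi^{t_1}x,\dots,\varphi^{t_s}x\}$. Replace $x$ by a sufficiently close point of $P_0$. The resulting points are still separated, their orbits stay in $K'$ up to time $T$, and they now lie in a single fibre. Proposition 5 gives
$$h_{\rm pol}(K_x)\le p(|\mathcal E|+1).$$
In particular, $h_{\rm top}(K_x)=0$.

The support of any $\varphi^1$-ergodic probability measure on $K$ lies in $K_x$ for almost every $x$. So every such measure has zero entropy. The variational principle gives $h_{\rm top}(K)=0$. ∎

## 6. Proof of Theorem A(4)

Notation in this section is independent of the previous ones. Put $r=n-2\ge3$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. The idea is to switch on $r-1$ shears of size $1/h$, one after another, in total time about $1/h$. Together they magnify a chosen coordinate by $h^{1-r}$. We do this for each of $2r$ coordinates.

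### The base flow

Place $2r(2r-2)$ congruent closed caps on $S^2$, centred at equally spaced points of the equator. Choose their radius so that consecutive boundary circles cross transversally and nonconsecutive caps are disjoint. For each circle, let $\ell_a$ be an affine function that vanishes on it and is positive outside its cap. Put $\ell=\prod_a\ell_a$. Let $Y$ be the Hamiltonian vector field of $\ell$ on $S^2$, and put $v=\ell Y$. Then $Y\ell=0$, and $Y\ell_a$ is an analytic multiple of $\ell_a$.

The northern component $\Omega$ of the complement of the caps is a polygon with one side on each circle. Its corners are nondegenerate saddles of $\ell$, and $d\ell\ne0$ elsewhere on $\partial\Omega$. So for small $h>0$, the curve $O_h=\Omega\cap\{\ell=h\}$ is a closed orbit of $Y$ that follows the sides in cyclic order and has period $O(\log(1/h))$. Its period under $v$ is
$$T_h=O(h^{-1}\log(1/h)). \tag{4}$$

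Following the direction of motion, divide the circles into $2r$ groups of $2r-2$ consecutive circles. The first circle of a group is its *spacer*. The union of the other $2r-3$ circles is a *block* $Z_\nu$. The blocks are pairwise disjoint. Put
$$B_0=S^2\setminus\bigcup_\nu Z_\nu,\qquad B_\nu=B_0\cup Z_\nu.$$
The sets $B_\nu$ form an open cover of $S^2$, and any two of them intersect in $B_0$.

### The shears

Fix a block and number its circles $a=-(r-2),\dots,r-2$ in order. For $1\le j\le r$, put
$$u_j=\prod_{|a|\le r-1-j}\ell_a,\qquad w_j=\ell/u_j.$$
Thus $u_r=1$. The functions $w_j$ and $u_{j+1}$ have no common zero, since only consecutive circles meet. For $j<r$, define
$$\beta_j=\frac{w_j^{2r}}{w_j^{2r}+u_{j+1}^{2r}},\qquad b_j=\frac{\beta_j}{\ell}.$$
Let $\mathcal O$ be the ring of analytic functions on $S^2$. Then $\beta_j\in w_j\mathcal O$ and $1-\beta_j\in u_{j+1}^{2r}\mathcal O$. The derivation $Y$ preserves the latter ideal. Hence
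$$b_j\in u_j^{-1}\mathcal O,\qquad vb_j=Y\beta_j\in u_{j+1}^{2r}\mathcal O. \tag{5}$$

On $B_0\times\mathbb T^r$, change coordinates from $(z,\vartheta)$ to $(z,\phi)$ by
$$\phi_1=\vartheta_1,\qquad \phi_{j+1}=\vartheta_{j+1}+b_j(z)\sin\phi_j. \tag{6}$$
Lift $v$ by requiring $v\vartheta=0$. Then
$$\frac{\partial\phi_k}{\partial\vartheta_j}=\prod_{j\le l<k}b_l\cos\phi_l\quad(j\le k),\qquad v\phi_k=\sum_{j<k}(vb_j)\sin\phi_j\prod_{j<l<k}b_l\cos\phi_l.$$
Since $u_l$ divides $u_{j+1}$ for $l>j$, (5) shows that in the coordinates $(z,\phi)$ the fields $v$ and $\ell^r\partial_{\vartheta_j}$ extend analytically to $B_\nu\times\mathbb T^r$.

### The integrable system

Let $P^\circ=T^*B_0\times T^*\mathbb T^r$, with coordinates $(z,\xi,\theta,I)$. Index the blocks by $\nu=(i,\chi)\in\mathbb Z/r\times\{0,1\}$, and let $\rho$ be the cyclic shift of $r$ coordinates. For each $\nu$, apply the symplectic map
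$$\vartheta=\rho^i(\theta+\chi I),\qquad J=\rho^iI,$$
followed by the cotangent lift of (6) for the block $Z_\nu$. This identifies $P^\circ$ with the part of $P_\nu=T^*(B_\nu\times\mathbb T^r)$ that lies over $B_0$.

Glue the $P_\nu$ along $P^\circ$. The resulting space $P$ has a continuous open projection to $S^2$ with connected fibres, and $P_\nu$ is the preimage of $B_\nu$. So $P$ is Hausdorff and connected. It is an analytic symplectic manifold of dimension $2n$.

On $P^\circ$, the $n$ functions
$$H=\langle\xi,v(z)\rangle,\qquad \ell,\qquad \ell^rI_1,\ \dots,\ \ell^rI_r$$
Poisson commute and are generically independent. In each $P_\nu$, the functions $H$ and $\ell^rI_j$ are the momentum functions of the vector fields extended above. So all $n$ functions extend analytically to $P$.

Their flows are complete. The flow of $\ell$ translates cotangent fibres. The flows of the $\ell^rI_j$ are cotangent lifts of flows on the compact tori $\{z\}\times\mathbb T^r$. The flow of $H$ covers the complete flow of $v$ on $S^2$. In $P_\nu$ it is a cotangent lift, so a trajectory continues as long as its projection stays in $B_\nu$.

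### The invariant set

Put
$$K_h=\{z\in O_h,\ \xi=0,\ \|I\|_\infty\le h^2\}\subset P^\circ.$$
On $K_h$ the flow of $H$ is $\dot z=v$, with $\theta$ and $I$ constant. Every orbit in $K_h$ has period $T_h$. Let $K$ be the closure in $P$ of $\bigcup_{0<h\le h_0}K_h$, for a small $h_0>0$. It is invariant and lies in $\{H=0\}$.

To see that $K$ is compact, cover $S^2$ by compact sets $B'_\nu\subset B_\nu$. In the chart $P_\nu$, a point of $K_h$ is the covector $\sum_jJ_j\,d\vartheta_j$, where $d\vartheta_1=d\phi_1$ and
$$d\vartheta_{j+1}=d\phi_{j+1}-b_j\cos\phi_j\,d\phi_j-\sin\phi_j\,db_j.$$
On $O_h$ we have $b_j=O(h^{-1})$ and $db_j=O(h^{-2})$, while $J=O(h^2)$. So these covectors are bounded over $B'_\nu\times\mathbb T^r$, uniformly in $h$. Hence $K$ is compact.

### Separated orbits

For each $\nu$, choose two interior points of sides of $\Omega$: one on the spacer, and one on the central circle $a=0$ of the block. At the first point, every $b_j$ is analytic and zero. At the second, every $\beta_j$ is positive.

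So for small $h$ there is an arc $\Gamma_\nu\subset O_h$, contained in a compact subset of $B_\nu$ independent of $h$, such that for all $j$,
$$|b_j|\le1\ \text{ at its start},\qquad b_j\ge a_0/h\ \text{ at its end}. \tag{7}$$
Here $a_0>0$ is independent of $h$.

Fix an initial point $z\in O_h$. The points of $K_h$ over it are parametrized by $(\theta,I)\in\mathbb T^r\times[-h^2,h^2]^r$. Call such a point *good* if, for every $\nu$ and $j$, its orbit satisfies $|\cos\phi_j|\ge\eta$ in the chart $P_\nu$ at the end of $\Gamma_\nu$. For fixed $I$ and fixed base point, each map $\theta\mapsto\phi$ preserves Haar measure. So we can fix $\eta\in(0,1)$, depending only on $r$, such that the good points have at least half of the total measure.

Fix $\varepsilon>0$, independent of $h$, so small that any two $\varepsilon$-close points of $K$ over $\Gamma_\nu$ have all their angles $\phi_j$ within $\eta/2$.

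**Claim.** *If two good points $(\theta,I)$ and $(\theta',I')$ are not $(T_h,\varepsilon)$-separated, then their distance in $\mathbb T^r\times\mathbb R^r$ is $O(h^{r-1})$.*

*Proof.* By periodicity, the two orbits are $\varepsilon$-close at all times. Along $\Gamma_\nu$, the differences $\phi_j-\phi'_j$ therefore have continuous real lifts $\Delta_j$ with $|\Delta_j|\le\eta/2$. Put
$$\delta_1=\Delta_1,\qquad \delta_{j+1}=\Delta_{j+1}-b_j(\sin\phi_j-\sin\phi'_j).$$
By (6), $\delta$ is a continuous lift of the constant $\vartheta-\vartheta'$, so it is constant along the arc. Evaluating at the start gives $\|\delta\|_\infty\le\eta<\pi$. Thus $\delta$ is the shortest lift of $\vartheta-\vartheta'$.

Given $\chi$, choose the cyclic shift $i$ so that $|\delta_1|=\|\delta\|_\infty$. At the end of $\Gamma_{(i,\chi)}$, goodness, the mean value theorem and (7) give
$$|\Delta_{j+1}|\ge\frac{a_0\eta}{2h}|\Delta_j|-\|\delta\|_\infty.$$
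For small $h$, the number $\lambda=a_0\eta/(2h)-1$ is at least $1$. By induction, $|\Delta_j|\ge\lambda^{j-1}\|\delta\|_\infty$. Taking $j=r$ gives $\|\delta\|_\infty=O(h^{r-1})$.

Apply this with $\chi=0$ and with $\chi=1$. Both $\theta-\theta'$ and $(\theta-\theta')+(I-I')$ are $O(h^{r-1})$ modulo $2\pi$. Since $\|I-I'\|_\infty\le2h^2$, the claim follows. ∎

The good points have measure at least a constant times $h^{2r}$. By the claim, balls of radius $O(h^{r-1})$ around a maximal separated set of good points cover all of them. Hence
$$S_K(T_h,\varepsilon)\ge C^{-1}h^{2r-2r(r-1)}=C^{-1}h^{-2r(r-2)}.$$
Together with (4), this gives
$$h_{\rm pol}(K)\ge2r(r-2)=2(n-2)(n-4).$$

For an example as in Theorem A(3), carry out the construction with $n-1$ degrees of freedom and multiply by $T^*\mathbb T$, with momentum $p_0$. Use the Hamiltonian $H+p_0$ and add $p_0$ to the integrals. There are no equilibria. The compact invariant set $K\times\mathbb T\times\{0\}$ lies in the zero level and has polynomial entropy at least $2(n-3)(n-5)$. ∎
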